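\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}

\begin{document}

\title[Weighted particles and additive noise: a short proof]
{A short proof of the weighted particle approximation of the stochastic
McKean-Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

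\begin{abstract}
Angeli, Crisan, Kolodziejczyk and Ottobre showed that the McKean-Vlasov equation
on the torus, forced additively by a H\"older path, a Brownian motion or trace
class Wiener noise, is the limit of a system of particles with time-dependent
signed weights. We give a short and self-contained proof of their theorem. The
particle system and its limits are fixed points of one family of maps, acting on
the signed measure that generates the drift. Girsanov's theorem lets us compare
the weights of two systems along the same trajectory, and in this comparison the
particle density cancels. As a result, no derivative of that density, no equation
for the joint law of position and weight, and no Young integral is needed.

\smallskip
\noindent{\bf Keywords.} Stochastic McKean-Vlasov equation, additive noise,
weighted interacting particle systems.

\smallskip
\noindent{\bf AMS Subject Classification.} 60H15, 35Q83, 65C35.
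\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the particle approximation of the equation
\begin{equation}\label{pde}
\pa_t\rho_t=\pa_{xx}\rho_t+\pa_x\big(b[\rho_t]\,\rho_t\big)+\pa_tU_t,
\qquad b[\nu]:=V'+F'*\nu,
\end{equation}
for $t\in[0,T]$ and $x\in\T=\R/2\pi\Z$, with smooth potentials $V$ and $F$. Three
forcings are of interest: $U_t=q\,(Y_t-Y_0)$, where $q\in C^\infty(\T)$ and $Y$ is a
H\"older path; $U_t=q\,w_t$, where $w$ is a Brownian motion; and the trace class
noise
\begin{equation}\label{noise}
W_t=\sum_{z\in\Z}\lambda_z e_z w^z_t,\qquad \sum_{z\in\Z}\lambda_z^2<\infty.
\end{equation}
Here the $w^z$ are independent Brownian motions and $\{e_z\}$ is the real Fourier
basis of $L^2(\T)$, with $e_z''=-z^2e_z$. Well-posedness in the third case is
proved in \cite{ABKO}.

Solutions of \eqref{pde} change sign and their mass varies, so approximating
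particles must carry weights. Weighted particle representations of SPDEs were
developed in \cite{KX,CJK}, and weighted approximations of non-conservative PDEs
in \cite{LOR}. For additive forcing, the right system was found by Angeli, Crisan,
Kolodziejczyk and Ottobre \cite{ACKO}: each weight integrates the forcing divided
by a mollified empirical density of the particles.

The convergence proof in \cite{ACKO}, the only one we know of, takes four limits
in turn. It uses Fokker-Planck equations for the joint law of a position and its
weight, a maximum principle, $H^2$ bounds and $H^1$ stability estimates for the
particle density, and Young integration. Our aim is to prove the same theorem
without these tools.

We use several ideas from earlier work. The particle system, the order of the
limits, the freezing of the common noise and the cancellation \eqref{cancel} below
all come from \cite{ACKO}. Treating $N$ particles as a McKean-Vlasov equation
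over the empirical law of their inputs goes back to Tanaka \cite{Tan}; see also
\cite{CDFM}, and \cite{Szn} for the classical coupling argument. Fixed point
arguments in total variation appear in \cite{Jou}, and we use the version based on
the theorems of Girsanov and Pinsker given by Lacker \cite{Lac}. What we add is the
comparison in Lemma \ref{lem:key}, which handles the mollifier and the cutoff
together, and the reduction of the theorem to three estimates of the same form.

\subsection{Informal statement of main result}
Suppose first that $g=\pa_tU$ is a bounded function. For $i=1,\dots,N$ consider
\begin{equation}\label{ips}
\begin{aligned}
dX^i_t&=-\Big(V'(X^i_t)+\frac1N\sum_{j=1}^N\chi_M(A^j_t)\,F'(X^i_t-X^j_t)\Big)dt
+\sqrt2\,d\beta^i_t,\\
dA^i_t&=\frac{g_t(X^i_t)}{\frac1N\sum_{j=1}^N\Phi_\e(X^i_t-X^j_t)}\,dt,
\end{aligned}
\end{equation}
where the $\beta^i$ are independent standard Brownian motions, $\Phi_\e$ is a
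mollifier and $\chi_M$ is a cutoff.\footnote{The display of this system in
\cite[Section 2]{ACKO} has $A^i$ inside $\chi_M$. This is a misprint: the
introduction and the proofs of that paper use $A^j$.} Set
\begin{equation}\label{emp}
\rho^{N,\e,M}_t:=\frac1N\sum_{i=1}^NA^i_t\,\delta_{X^i_t}.
\end{equation}
A rough forcing $U$ is replaced by approximations $U^\ka$ with bounded time
derivative, and we then write $\rho^{N,\e,M,\ka}$. The theorem says that this
measure converges to the solution of \eqref{pde} as $N\to\infty$, $\e\downarrow0$,
$M\to\infty$ and $\ka\to\infty$, in that order.

\subsection{Heuristics}
Once $N=\infty$ and $\e=0$, a weight grows at rate $(g_t/\zeta_t)(X_t)$, where
$\zeta_t$ is the density of the position $X_t$. The forcing is recovered from the
identity
\begin{equation}\label{cancel}
\E\Big[\frac{h(X_t)}{\zeta_t(X_t)}\Big]=\int_\T h(x)\,dx .
\end{equation}
The difficulty is to compare two such systems uniformly in $\e$. If both are driven
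by the same Brownian motion, their denominators are evaluated at different points,
and one needs a bound on $\pa_x\zeta$. We change measure instead, so that both
weights are computed along one trajectory $\bar X$. If $\bar X_t$ has density
$\bar\zeta_t$ and $D$ is the other denominator, then \eqref{cancel} gives
\[
\E\Big|\frac1{D(\bar X_t)}-\frac1{\bar\zeta_t(\bar X_t)}\Big|
=\int_\T\frac{|\bar\zeta_t-D|}{D}\,dx .
\]
It is therefore enough to have a lower bound on densities and an $L^1$ bound on
their difference. Each takes a few lines.

\section{Main results and strategy of proof}\label{sec:main}

The following two assumptions are in force throughout. They are implied by those
of \cite{ACKO}.

\begin{assumption}
$V,F\in C^\infty(\T)$. For $\e>0$, $\Phi_\e$ is a smooth, strictly positive
probability density on $\T$, and $\Phi_\e\to\delta_0$ weakly as $\e\downarrow0$.
For $M\in\N$, $\chi_M:\R\to\R$ is $1$-Lipschitz and $\chi_M(a)=a$ for $|a|\le M$.
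\end{assumption}

We also set $\Phi_0=\delta_0$ and $\chi_\infty(a)=a$, and we allow $M=\infty$.
Observe that $|\chi_M(a)|\le|a|$.

\begin{assumption}
The pairs $(X^i_0,A^i_0)$ are i.i.d.\ with law $\mu_0$ and are independent of the
$\beta^i$. Moreover $\E|A^1_0|<\infty$, and $X^1_0$ has a density
$\zeta_0\ge\eta>0$.
\end{assumption}

The initial datum of \eqref{pde} is always $\rho_0(dx):=\int_\R a\,\mu_0(dx\,da)$.
We work in the space
\[
\cE:=C([0,T];H^{-2}(\T)).
\]
A \emph{forcing} is a path $U\in C([0,T];L^2(\T))$ with $U_0=0$. It is
\emph{regular} if $U_t=\int_0^tg_s\,ds$, where $g$ is bounded, Borel, and Lipschitz
in $x$ uniformly in time. A \emph{solution} with forcing $U$ is a path
$\rho\in\cE$ such that, for all $f\in C^\infty(\T)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\langle f,\rho_t\rangle=\langle f,\rho_0\rangle
+\int_0^t\langle f''-b[\rho_s]f',\rho_s\rangle\,ds+\langle f,U_t\rangle .
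\end{equation}
Other equations are understood in the same weak sense. The $L^2$-valued weak
solutions of \cite{ACKO} are solutions in this sense. So are mild solutions, as one
sees on Fourier coefficients. For random forcings this holds for almost every
realization.

\begin{thm}\label{thm:main}
There is an event $\Omega_0$ of probability one, depending only on the variables
$(X^i_0,A^i_0,\beta^i)$, with the following property. Let $\rho$ be a solution with
forcing $U$, and let $U^\ka$ be regular forcings with
$\sup_t\|U^\ka_t-U_t\|_{L^2}\to0$. Then, on $\Omega_0$,
\[
\lim_{\ka\to\infty}\lim_{M\to\infty}\lim_{\e\downarrow0}\lim_{N\to\infty}
\rho^{N,\e,M,\ka}=\rho ,
\]
where each of the four limits exists in $\cE$. In particular, for every
$f\in C^\infty(\T)$,
\begin{equation}\label{conv}
\lim_{\ka\to\infty}\lim_{M\to\infty}\lim_{\e\downarrow0}\lim_{N\to\infty}\,
\sup_{t\in[0,T]}\big|\langle f,\rho^{N,\e,M,\ka}_t\rangle-\langle f,\rho_t\rangle\big|=0 .
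\end{equation}
\end{thm}

The next two theorems specialize this to the forcings of the introduction.

\begin{thm}\label{thm:finite}
Let $U_t=\sum_zq_z(Y^z_t-Y^z_0)$ be a finite sum, with $q_z\in C^\infty(\T)$ and
$Y^z$ continuous. Let $Y^{z,\ka}$ be piecewise $C^1$ paths converging uniformly to
$Y^z$, and take $g=\sum_zq_z\dot Y^{z,\ka}$ in \eqref{ips}. Then \eqref{pde} has a
unique solution $\rho$, and the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{thm}\label{thm:infinite}
For almost every realization of the noise \eqref{noise}, equation \eqref{pde} with
$U=W$ has a unique solution $v$, and the following holds. Let $Y^{z,\ka}$ be
piecewise $C^1$ paths converging uniformly to $w^z$, and let $\rho^{N,\e,M,\ka,m}$
be the measure \eqref{emp} for $g=\sum_{|z|\le m}\lambda_ze_z\dot Y^{z,\ka}$. Then,
on $\Omega_0$, for every $f\in C^\infty(\T)$,
\[
\lim_{m\to\infty}\lim_{\ka\to\infty}\lim_{M\to\infty}\lim_{\e\downarrow0}
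\lim_{N\to\infty}\,\sup_{t\in[0,T]}
\big|\langle f,\rho^{N,\e,M,\ka,m}_t\rangle-\langle f,v_t\rangle\big|=0 .
\]
\end{thm}

In both theorems the solution belongs to $C([0,T];L^2(\T))$ whenever
$\rho_0\in L^2(\T)$. Theorem \ref{thm:finite}, applied to H\"older paths and to
Brownian realizations, contains Theorems 2.3 and 2.4 and Proposition 2.5 of
\cite{ACKO}. Theorem \ref{thm:infinite} is Theorem 2.6 of \cite{ACKO}, without the
hypothesis that $\sum_z|z|^{4\delta}\lambda_z^2<\infty$ for some $\delta>0$.

\subsection{Strategy of proof of Theorem \ref{thm:main}}
There are three steps. In the first two, a regular forcing is fixed and $\ka$ is
dropped from the notation.

\smallskip\noindent
$\bullet$ {\bf The limit $N\to\infty$.} For fixed $\e>0$ the denominator in
\eqref{ips} is Lipschitz and bounded below, so a pathwise comparison applies
(Section \ref{sec:N}).

\begin{prop}\label{prop:N}
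Let $\e>0$ and $M\in\N\cup\{\infty\}$. System \eqref{ips} has a unique solution,
and there is a deterministic $\rho^{\e,M}\in\cE$ such that, on $\Omega_0$,
$\rho^{N,\e,M}\to\rho^{\e,M}$ in $\cE$.
\end{prop}

\noindent
$\bullet$ {\bf The limits $\e\downarrow0$ and $M\to\infty$.} Both follow from the
change of measure described in the introduction (Section \ref{sec:eM}).

\begin{prop}\label{prop:eM}
There are paths $\rho^{0,\bar M}\in\cE$, for $\bar M\in\N\cup\{\infty\}$, such that
$\rho^{\e,M}\to\rho^{0,\bar M}$ in $\cE$ as $(\e,M)\to(0,\bar M)$ with $\e\ge0$.
Moreover, $\rho^{0,\infty}$ is a solution of \eqref{pde}.
\end{prop}

\noindent
$\bullet$ {\bf The limit $\ka\to\infty$.} This is a stability property of
\eqref{pde}, which we check one Fourier mode at a time (Section \ref{sec:k}).

\begin{prop}\label{prop:k}
Let $\rho^n$ and $\rho$ be solutions with forcings $U^n$ and $U$. If
$\sup_t\|U^n_t-U_t\|_{L^2}\to0$, then $\rho^n\to\rho$ in $\cE$. In particular, there
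is at most one solution for each forcing.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\ka$. By Propositions \ref{prop:N} and \ref{prop:eM}, the three inner limits
are successively $\rho^{\e,M}$, $\rho^{0,M}$ and $\rho^{0,\infty}$. The last of these
is a solution with forcing $U^\ka$, so Proposition \ref{prop:k} gives the outer
limit. Finally, \eqref{conv} follows because
$\nu\mapsto\sup_t|\langle f,\nu_t-\rho_t\rangle|$ is continuous on $\cE$.
\end{proof}

Theorems \ref{thm:finite} and \ref{thm:infinite} are deduced in Section
\ref{sec:last}. The existence of their limiting solutions, which plays no role in
Theorem \ref{thm:main}, is proved in Appendix \ref{app}.

\begin{note}
Proposition \ref{prop:eM} allows $\e$ and $M$ to pass to the limit together, a
possibility discussed in \cite[Note 5.6]{ACKO}. It also shows that the cutoff can be
omitted, by taking $M=\infty$ from the start. We make no claim about sending $N$
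and $\e$ to their limits together.
\end{note}

\section{Notation and preliminaries}

We write $\hat\nu(k)=\langle e^{-ikx},\nu\rangle$ and
\[
\|\nu\|^2=\sum_{k\in\Z}(1+k^2)^{-2}|\hat\nu(k)|^2,\qquad
\|\sigma\|_\cE=\sup_{t\le T}\|\sigma_t\|
\]
for the norms of $H^{-2}$ and $\cE$. Since $H^{-2}$ is the dual of
$H^2\subset C^1$, for smooth $\phi$ we have
\begin{equation}\label{basic}
\begin{gathered}
\|\delta_x\|\le C,\qquad \|\delta_x-\delta_y\|\le C|x-y|,\qquad
\|u\|+\|\pa_xu\|\le C\|u\|_{L^2},\\
\|\phi*\nu\|_{C^2}\le C_\phi\|\nu\|,\qquad
\|\phi\,\nu\|\le C\|\phi\|_{C^2}\|\nu\|.
\end{gathered}
\end{equation}
These bounds will be used without comment. Constants $C$ may change from line to
line, and may depend on $T,V,F,\mu_0$ and, in Sections \ref{sec:N} and
\ref{sec:eM}, on $g$.

The \emph{input} of a particle is a point $(X_0,A_0,\beta)$ of
$S=\T\times\R\times C([0,T];\R)$. Let $\pi^\infty$ be the law of
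$(X^1_0,A^1_0,\beta^1)$ and, for $N\in\N$, let $\pi^N$ be the empirical law of the
first $N$ inputs. Integration against $\pi^N$ is denoted by $\E^N$.

Given $\sigma\in\cE$, the \emph{frozen system} is the following family of functions
on $S$:
\begin{equation}\label{frozen}
\begin{gathered}
X_t=X_0-\int_0^tb[\sigma_s](X_s)\,ds+\sqrt2\,\beta_t,\qquad
\zeta_t=\E^N[\delta_{X_t}],\\
A_t=A_0+\int_0^t\frac{g_s}{\Phi_\e*\zeta_s}(X_s)\,ds .
\end{gathered}
\end{equation}
The first equation is an ODE for $X-\sqrt2\beta$ with a Lipschitz vector field. It
has a unique solution for every input, and the solution depends continuously on the
input. We define
\[
\cT^{N,\e,M}(\sigma)_t:=\E^N\big[\chi_M(A_t)\,\delta_{X_t}\big].
\]
The value $\e=0$ is used only when $N=\infty$, and then Lemma \ref{lem:frozen}(i)
bounds the denominator from below. In all cases $\sup_t|A_t-A_0|$ is bounded on
$S$, so $\cT^{N,\e,M}(\sigma)\in\cE$ by dominated convergence.

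For finite $N$, solutions of \eqref{ips} correspond exactly to fixed points of
$\cT^{N,\e,M}$, through $\sigma_t=\frac1N\sum_j\chi_M(A^j_t)\delta_{X^j_t}$. The
measure \eqref{emp} is obtained from the fixed point by switching off the cutoff:
\begin{equation}\label{output}
\sigma=\cT^{N,\e,M}(\sigma),\qquad \rho^{N,\e,M}=\cT^{N,\e,\infty}(\sigma).
\end{equation}
When $N=\infty$ we will take \eqref{output} as the definition of $\rho^{\e,M}$.

Two paths $\sigma,\bar\sigma\in\cE$ will be compared through
\[
\Delta_t=\Delta_t(\sigma,\bar\sigma):=
\Big(\int_0^t\|\sigma_s-\bar\sigma_s\|^2ds\Big)^{1/2}.
\]
We say that $\sigma$ is \emph{$R$-bounded before $t$} if $\|\sigma_s\|\le R$ for all
$s<t$. All our limits are taken by means of the following form of the lemmas of
Picard and Gronwall.

\begin{lemma}\label{lem:gron}
\textup{(i)} Suppose that $\cT$ maps $\cE$ into a closed ball $B$, and that
$\|\cT(\sigma)_t-\cT(\bar\sigma)_t\|\le C\Delta_t$ for all
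$\sigma,\bar\sigma\in B$ and $t\le T$. Then $\cT$ has a unique fixed point.

\textup{(ii)} Let $\sigma^n,\bar\sigma\in\cE$, $R=\|\bar\sigma\|_\cE+1$ and
$\theta_n\to0$. Suppose that
\[
\|\sigma^n_t-\bar\sigma_t\|\le C\big(\theta_n+\Delta_t(\sigma^n,\bar\sigma)\big)
\]
whenever $\sigma^n$ is $R$-bounded before $t$. Then $\sigma^n\to\bar\sigma$ in $\cE$.
\end{lemma}

\begin{proof}
(i) The $k$-th iterate of $\cT$ has Lipschitz constant at most
$((C^2T)^k/k!)^{1/2}$ on $B$, so it is a contraction for large $k$.

(ii) Let $\tau$ be the first time at which $\|\sigma^n_t-\bar\sigma_t\|\ge1$, with
$\tau=T$ if there is none. On $[0,\tau]$, Gronwall's lemma gives
$\|\sigma^n_t-\bar\sigma_t\|^2\le2C^2\theta_n^2e^{2C^2T}$. For large $n$ this bound
is less than $1$. Then there is no such time, and the bound holds on $[0,T]$.
\end{proof}

\section{The limit $N\to\infty$}\label{sec:N}

In this section $\e>0$ is fixed and constants may depend on it. We state two
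lemmas, deduce Proposition \ref{prop:N}, and then prove the lemmas. The first one
defines $\Omega_0$.

\begin{lemma}\label{lem:lln}
There is an event $\Omega_0$ of probability one on which $\E^NG\to\E^\infty G$ for
every continuous map $G$ from $S$ to a separable Banach space such that
$\|G\|/(1+|A_0|)$ is bounded.
\end{lemma}

\begin{lemma}\label{lem:sync}
Fix $\omega\in\Omega_0$ and $M\in\N\cup\{\infty\}$.

\textup{(i)} If $\sigma$ and $\bar\sigma$ are $R$-bounded before $t$, then
\[
\|\cT^{N,\e,M}(\sigma)_t-\cT^{N,\e,M}(\bar\sigma)_t\|\le C\Delta_t,
\]
where $C$ depends on $R$ and $\omega$ but not on $N\in\N\cup\{\infty\}$.

\textup{(ii)} For each $\sigma\in\cE$,
$\cT^{N,\e,M}(\sigma)\to\cT^{\infty,\e,M}(\sigma)$ in $\cE$ as $N\to\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Write $\cT^N=\cT^{N,\e,M}$. Since $\min\Phi_\e>0$, we have $|A_t|\le|A_0|+C$ for
every $\sigma$, so $\cT^N$ has bounded range. By Lemmas \ref{lem:sync}(i) and
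\ref{lem:gron}(i), it has a unique fixed point $\sigma^N$ for each $N\le\infty$. If
$\sigma^N$ is $(\|\sigma^\infty\|_\cE+1)$-bounded before $t$, then
\[
\|\sigma^N_t-\sigma^\infty_t\|
=\|\cT^N(\sigma^N)_t-\cT^\infty(\sigma^\infty)_t\|
\le C\Delta_t(\sigma^N,\sigma^\infty)
+\|\cT^N(\sigma^\infty)-\cT^\infty(\sigma^\infty)\|_\cE .
\]
The last term tends to zero by Lemma \ref{lem:sync}(ii), so
$\sigma^N\to\sigma^\infty$ by Lemma \ref{lem:gron}(ii). The same splitting, applied
to the maps $\cT^{N,\e,\infty}$, now gives
\[
\rho^{N,\e,M}=\cT^{N,\e,\infty}(\sigma^N)\longrightarrow
\cT^{\infty,\e,\infty}(\sigma^\infty)=:\rho^{\e,M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Let $\Omega_0$ be the event on which $\pi^N\to\pi^\infty$ weakly and
$\E^N|A_0|\to\E^\infty|A_0|$. It has probability one, by the strong law of large
numbers applied to $|A_0|$ and to a countable convergence-determining family of
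bounded continuous functions. Fix $\omega\in\Omega_0$. Skorokhod's representation
gives variables $\xi_N$ with laws $\pi^N$ such that $\xi_N\to\xi_\infty$ almost
surely. By Scheff\'e's lemma, $|A_0(\xi_N)|$ converges in $L^1$. Hence
$\|G(\xi_N)-G(\xi_\infty)\|$ is uniformly integrable, and it tends to zero almost
surely, so its mean tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sync}]
(i) Bars denote the frozen system of $\bar\sigma$. By Gronwall's lemma,
$|X_s-\bar X_s|\le C\Delta_t$ for all $s\le t$ and for every input. As $\Phi_\e$ is
Lipschitz, it follows that
\[
|(\Phi_\e*\zeta_s)(X_s)-(\Phi_\e*\bar\zeta_s)(\bar X_s)|\le C\Delta_t .
\]
Both denominators are at least $\min\Phi_\e$, and $g$ is bounded and Lipschitz, so
$|A_t-\bar A_t|\le C\Delta_t$. Therefore
\[
\|\chi_M(A_t)\delta_{X_t}-\chi_M(\bar A_t)\delta_{\bar X_t}\|
\le C|A_t-\bar A_t|+C|\bar A_t|\,|X_t-\bar X_t|\le C(1+|A_0|)\Delta_t .
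\]
Apply $\E^N$ and use $\sup_N\E^N|A_0|<\infty$.

(ii) In \eqref{frozen}, $X$ does not depend on $N$; write $\zeta^N$ and $A^N$ for
the other two objects. Lemma \ref{lem:lln} with $G=(\delta_{X_t})_{t\le T}$ gives
$\zeta^N\to\zeta^\infty$ in $\cE$. So $\Phi_\e*\zeta^N\to\Phi_\e*\zeta^\infty$
uniformly, and $A^N\to A^\infty$ uniformly on $[0,T]\times S$. We may thus replace
$A^N$ by $A^\infty$ in $\cT^{N,\e,M}(\sigma)$, with an error that tends to zero in
$\cE$. Conclude by Lemma \ref{lem:lln} with
$G=(\chi_M(A^\infty_t)\delta_{X_t})_{t\le T}$.
\end{proof}

\begin{note}
The i.i.d.\ assumption enters only through Lemma \ref{lem:lln}. That lemma also
holds for independent pairs $(X^i_0,A^i_0)$ whose averaged laws converge to $\mu_0$
in the $2$-Wasserstein distance, a variant mentioned in \cite{ACKO}. Indeed,
summation by parts gives $\sum_ii^{-2}\E|A^i_0|^2<\infty$, so Kolmogorov's strong law
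for independent variables applies.
\end{note}

\section{The limits $\e\downarrow0$ and $M\to\infty$}\label{sec:eM}

Here $N=\infty$, and we write $\E=\E^\infty$ and $\cT^{\e,M}=\cT^{\infty,\e,M}$.
Constants do not depend on $\e$ or on the cutoff. The first lemma collects three
facts about the frozen system. The second is the main estimate of the paper.

\begin{lemma}\label{lem:frozen}
Let $\sigma,\bar\sigma\in\cE$.

\textup{(i)} If $\sigma$ is $R$-bounded before $t$, then for $s\le t$ the law
$\zeta_s$ has a density bounded below by a constant $c=c(R)>0$. Consequently
$\Phi_\e*\zeta_s\ge c$ and $|A_s|\le|A_0|+T\|g\|_\infty/c$ for all $\e\ge0$.

\textup{(ii)} Let $P_x$ and $\bar P_x$ be the laws on $C([0,t];\T)$ of the frozen
positions for $\sigma$ and $\bar\sigma$, started from $x$. Then
$\|P_x-\bar P_x\|_{TV}\le C\Delta_t$. Consequently
$\|\zeta_s-\bar\zeta_s\|_{L^1}\le C\Delta_t$ for $s\le t$.

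\textup{(iii)} If $\e=0$, then
$\E|A_t|\le\E|A_0|+\int_0^t\|g_s\|_{L^1}ds$, and $\nu=\cT^{0,\infty}(\sigma)$ solves
\begin{equation}\label{linear}
\pa_t\nu_t=\pa_{xx}\nu_t+\pa_x\big(b[\sigma_t]\nu_t\big)+g_t,\qquad\nu_0=\rho_0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:key}
Let $\e\ge0$ and $M,\bar M\in\N\cup\{\infty\}$. Let $(\bar X,\bar\zeta,\bar A)$ be
the frozen system of $\bar\sigma$ with no mollification. If $\sigma$ and $\bar\sigma$
are $R$-bounded before $t$, then
\begin{equation}\label{key}
\|\cT^{\e,M}(\sigma)_t-\cT^{0,\bar M}(\bar\sigma)_t\|\le C(\theta+\Delta_t),
\end{equation}
where $C$ depends on $R$ and
\[
\theta:=\int_0^T\|\Phi_\e*\bar\zeta_s-\bar\zeta_s\|_{L^1}\,ds
+\sup_{s\le T}\E|\chi_M(\bar A_s)-\chi_{\bar M}(\bar A_s)| .
\]
Moreover, for fixed $\bar\sigma$, $\theta\to0$ as $(\e,M)\to(0,\bar M)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:eM}]
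By Lemma \ref{lem:frozen}(iii), $\cT^{0,\bar M}$ has bounded range. For
$(\e,M)=(0,\bar M)$ we have $\theta=0$ in \eqref{key}, so Lemma \ref{lem:gron}(i)
gives a unique fixed point $\bar\sigma$ of $\cT^{0,\bar M}$. Put
$\rho^{0,\bar M}:=\cT^{0,\infty}(\bar\sigma)$.

Now let $(\e_n,M_n)\to(0,\bar M)$, and let $\sigma^n$ be the fixed point of
$\cT^{\e_n,M_n}$. With $\sigma=\sigma^n$, the left side of \eqref{key} is
$\|\sigma^n_t-\bar\sigma_t\|$. Hence $\sigma^n\to\bar\sigma$ by Lemma
\ref{lem:gron}(ii). Using \eqref{key} again, with both cutoffs infinite, we get
\[
\rho^{\e_n,M_n}=\cT^{\e_n,\infty}(\sigma^n)\longrightarrow
\cT^{0,\infty}(\bar\sigma)=\rho^{0,\bar M}.
\]
Finally, if $\bar M=\infty$ then
$\rho^{0,\infty}=\bar\sigma=\cT^{0,\infty}(\bar\sigma)$, and \eqref{linear} becomes
\eqref{pde}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
(i) For a fixed path $\beta$, the map $\psi_s:X_0\mapsto X_s$ is a $C^1$
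diffeomorphism of $\T$, with
\[
\psi_s'(x)=\exp\Big(-\int_0^sb[\sigma_r]'(\psi_r(x))\,dr\Big)\le e^{C(1+R)T}.
\]
Since $X_0$ is independent of $\beta$, a change of variables shows that $X_s$ has
the density
\[
\zeta_s(y)=\E\big[(\zeta_0/\psi_s')(\psi_s^{-1}(y))\big]\ge\eta\,e^{-C(1+R)T}.
\]
This version is jointly measurable in $(s,y)$.

(ii) The two diffusions have bounded drifts and the same noise coefficient
$\sqrt2$. By Girsanov's theorem, their relative entropy satisfies
\[
\operatorname{Ent}(P_x\,|\,\bar P_x)\le
\frac14\int_0^t\|b[\sigma_s]-b[\bar\sigma_s]\|_\infty^2\,ds\le C\Delta_t^2 .
\]
Pinsker's inequality $\|P-Q\|_{TV}^2\le2\operatorname{Ent}(P\,|\,Q)$ gives the first
claim. The second follows by taking time marginals and integrating over $x$.

(iii) The bound on $\E|A_t|$ is \eqref{cancel} with $h=|g_s|$. For
$f\in C^\infty(\T)$, It\^o's formula gives
\[
d\big(A_tf(X_t)\big)=A_t\big(f''-b[\sigma_t]f'\big)(X_t)\,dt
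+\frac{fg_t}{\zeta_t}(X_t)\,dt+\sqrt2\,A_tf'(X_t)\,d\beta_t .
\]
By (i), the integrand of the stochastic integral is bounded by $C(1+|A_0|)$, so that
integral has mean zero. Take expectations and use \eqref{cancel} with $h=fg_t$ to
obtain \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $(X,\zeta,A)$ be the frozen system of $\sigma$ with parameter $\e$. We compute
its weight along the other trajectory:
\[
\tilde A_t:=A_0+\int_0^t\frac{g_s}{\Phi_\e*\zeta_s}(\bar X_s)\,ds .
\]
Then $\chi_M(A_t)\delta_{X_t}$ and $\chi_M(\tilde A_t)\delta_{\bar X_t}$ are the same
Borel function of $A_0$ and of a path on $[0,t]$, evaluated at $X$ and at $\bar X$.
By Lemma \ref{lem:frozen}(i), this function has norm at most $C(1+|A_0|)$.
Conditioning on $(X_0,A_0)$ and using Lemma \ref{lem:frozen}(ii), we find
\begin{equation}\label{step1}
\big\|\E[\chi_M(A_t)\delta_{X_t}]-\E[\chi_M(\tilde A_t)\delta_{\bar X_t}]\big\|
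\le C(1+\E|A_0|)\Delta_t .
\end{equation}
Next, since $\bar X_s$ has density $\bar\zeta_s$,
\begin{equation}\label{step2}
\begin{aligned}
\E|\tilde A_t-\bar A_t|
&\le\int_0^t\!\!\int_\T|g_s|\,
\Big|\frac1{\Phi_\e*\zeta_s}-\frac1{\bar\zeta_s}\Big|\,\bar\zeta_s\,dx\,ds
=\int_0^t\!\!\int_\T|g_s|\,
\frac{|\bar\zeta_s-\Phi_\e*\zeta_s|}{\Phi_\e*\zeta_s}\,dx\,ds\\
&\le C\int_0^t\Big(\|\bar\zeta_s-\Phi_\e*\bar\zeta_s\|_{L^1}
+\|\bar\zeta_s-\zeta_s\|_{L^1}\Big)ds\le C(\theta+\Delta_t).
\end{aligned}
\end{equation}
Here we used Lemma \ref{lem:frozen}(i) and (ii), and the fact that convolution with
$\Phi_\e$ is a contraction of $L^1$. As $\chi_M$ is $1$-Lipschitz,
\[
\big\|\E[\chi_M(\tilde A_t)\delta_{\bar X_t}]
-\E[\chi_{\bar M}(\bar A_t)\delta_{\bar X_t}]\big\|
\le C\,\E|\tilde A_t-\bar A_t|+C\theta .
\]
Together with \eqref{step1} and \eqref{step2}, this proves \eqref{key}.

It remains to show that $\theta\to0$. For each $s$, continuity of translations in
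$L^1$ gives $\|\Phi_\e*\bar\zeta_s-\bar\zeta_s\|_{L^1}\to0$. This norm is at most
$2$, so the first term of $\theta$ tends to zero by dominated convergence. If
$\bar M<\infty$, then eventually $M=\bar M$ and the second term vanishes. If
$\bar M=\infty$, it is at most $2\,\E[K\mathbf 1_{\{K>M\}}]$, where
$K=\sup_s|\bar A_s|$ is integrable by Lemma \ref{lem:frozen}(i).
\end{proof}

\section{The limit $\ka\to\infty$}\label{sec:k}

We begin with an observation on the heat equation. Let $u,h\in\cE$ satisfy
$\pa_tu=\pa_{xx}u+\pa_xh$. Then $\frac d{dt}\hat u_t(k)=-k^2\hat u_t(k)+ik\hat h_t(k)$,
and so $\frac d{dt}|\hat u_t(k)|^2\le-k^2|\hat u_t(k)|^2+|\hat h_t(k)|^2$. That is,
\begin{equation}\label{mode}
|\hat u_t(k)|^2+k^2\int_0^t|\hat u_s(k)|^2ds
\le|\hat u_0(k)|^2+\int_0^t|\hat h_s(k)|^2ds .
\end{equation}
Multiplying by $(1+k^2)^{-2}$ and summing over $k$, we obtain
\begin{equation}\label{energy}
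\|u_t\|^2\le\|u_0\|^2+\int_0^t\|h_s\|^2ds .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:k}]
Let $\rho,\bar\rho$ be solutions with forcings $U,\bar U$. The path
$u=(\rho-\bar\rho)-(U-\bar U)$ vanishes at time zero and satisfies
$\pa_tu=\pa_{xx}u+\pa_xh$, with
\[
h=\pa_x(U-\bar U)+b[\rho](\rho-\bar\rho)+\big(F'*(\rho-\bar\rho)\big)\bar\rho .
\]
If $\rho$ and $\bar\rho$ are $R$-bounded before $t$, then
$\|h_s\|\le C(\|U_s-\bar U_s\|_{L^2}+\|\rho_s-\bar\rho_s\|)$ for $s<t$, with $C$
depending on $R$. By \eqref{energy},
\begin{equation}\label{stab}
\|\rho_t-\bar\rho_t\|\le
C\Big(\sup_{s\le T}\|U_s-\bar U_s\|_{L^2}+\Delta_t(\rho,\bar\rho)\Big).
\end{equation}
The proposition follows from Lemma \ref{lem:gron}(ii).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:infinite}}\label{sec:last}

In both theorems a solution exists by Proposition \ref{prop:exist}, and it is unique
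by Proposition \ref{prop:k}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The forcings $U^\ka_t=\sum_zq_z(Y^{z,\ka}_t-Y^{z,\ka}_0)$ are regular and converge to
$U$ in $C([0,T];L^2)$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Almost surely,
\begin{equation}\label{sum}
\sum_{z\in\Z}\lambda_z^2\sup_{t\le T}|w^z_t|^2<\infty,
\end{equation}
because this sum has finite mean. Hence $W^m:=\sum_{|z|\le m}\lambda_ze_zw^z$
converges to $W$ in $C([0,T];L^2)$. By Theorem \ref{thm:finite}, the four inner
limits of $\rho^{N,\e,M,\ka,m}$ exist in $\cE$ and yield the solution with forcing
$W^m$. By Proposition \ref{prop:k}, this solution converges to $v$ in $\cE$ as
$m\to\infty$.
\end{proof}

\appendix
\section{Well-posedness results}\label{app}

For completeness we construct the limiting solutions. As in \cite{ABKO}, we subtract
the solution of the forced heat equation and bound the mass of what remains.

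\begin{prop}\label{prop:exist}
Equation \eqref{pde} has a solution for each forcing of Theorem \ref{thm:finite},
and for almost every realization of $W$. If $\rho_0\in L^2$, this solution belongs
to $C([0,T];L^2)$.
\end{prop}

\begin{proof}
\emph{Step 1: the heat equation.} The path
$Z_t=U_t+\int_0^te^{(t-s)\pa_{xx}}\pa_{xx}U_s\,ds$ solves
$\pa_tZ=\pa_{xx}Z+\pa_tU$ with $Z_0=0$. We claim that
\[
Z\in C([0,T];L^2)\cap L^1(0,T;H^1).
\]
This is clear for the forcings of Theorem \ref{thm:finite}, which are smooth in $x$.
For $U=W$,
\[
\langle e_z,Z_t\rangle
=\lambda_z\Big(w^z_t-z^2\int_0^te^{-z^2(t-s)}w^z_s\,ds\Big)
=\lambda_z\int_0^te^{-z^2(t-s)}\,dw^z_s .
\]
The first expression is bounded by $2|\lambda_z|\sup_s|w^z_s|$, so
$Z\in C([0,T];L^2)$ by \eqref{sum}. The second has variance at most
$C\lambda_z^2/(1+z^2)$, so $\int_0^T\|Z_t\|_{H^1}^2dt$ has finite mean.

\emph{Step 2: existence.} Extend $U$ and $Z$ by zero to negative times. Convolve both
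with a smooth probability density supported in $[0,1/n]\times[-1/n,1/n]$, and call
the results $U^n$ and $Z^n$. The forcings $U^n$ are regular and converge to $U$ in
$C([0,T];L^2)$. The paths $Z^n$ are smooth, solve the heat equation forced by $U^n$
with $Z^n_0=0$, and are bounded in $\cE$ and in $L^1(0,T;H^1)$.

Proposition \ref{prop:eM} gives a solution $\rho^n$ with forcing $U^n$. The difference
$\rho^n-Z^n$ solves the linear equation \eqref{linear} with $\sigma=\rho^n$ and
$g=\pa_x(b[\rho^n]Z^n)$. That equation has at most one solution in $\cE$, by
\eqref{energy} and Gronwall's lemma. So $\rho^n-Z^n$ is the solution given by Lemma
\ref{lem:frozen}(iii) for this $g$, and
\[
\|\rho^n_t-Z^n_t\|\le C\,\E|A_t|
\le C+C\int_0^t(1+\|\rho^n_s\|)\,\|Z^n_s\|_{H^1}\,ds ,
\]
with $C$ independent of $n$. By Gronwall's lemma, $(\rho^n)$ is bounded in $\cE$. By
\eqref{stab} and Gronwall's lemma again, it is a Cauchy sequence. Its limit $\rho$
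satisfies \eqref{weak}.

\emph{Step 3: regularity.} Let $\rho_0\in L^2$. The path $u=\rho-Z$ solves
$\pa_tu=\pa_{xx}u+\pa_xh$ with $h=b[\rho]\rho$ and $u_0=\rho_0$. Suppose that
$\rho\in L^2(0,T;H^j)$ with $j\in\{-2,-1\}$. Then $h$ lies in the same space.
Summing \eqref{mode} with the weights $(1+k^2)^j$ shows that $u$, and hence $\rho$,
lies in $L^2(0,T;H^{j+1})$. Two applications give $h\in L^2(0,T;L^2)$. Now
\eqref{mode} yields $\sum_k\sup_t|\hat u_t(k)|^2<\infty$, so $u$ and $\rho$ belong to
$C([0,T];L^2)$.
\end{proof}

\end{document}
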